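# Near-optimal private sketches for all symmetric norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-pass, purely $\varepsilon$-differentially private algorithm for turnstile streams that releases a single vector $\hat x$. For every symmetric norm $L$ with maximum modulus of concentration at most $M$, it satisfies $|L(\hat x)-L(x)|\le\alpha L(x)+\tilde O(1/\varepsilon)\,L(e_1)$. It uses $\tilde O(M^2/\alpha^2)$ bits, independently of $\varepsilon$. Up to logarithmic factors, this space is necessary even without privacy, and this error is necessary even with unlimited space. For continual release on insertion-only streams, we obtain additive error $\tilde O(1/(\alpha\varepsilon))$ in $\tilde O(M^2/\alpha^3)$ bits. The previous bound was $\tilde O(1/(\alpha^5\varepsilon^2))$ with unrestricted space.

## 1. Introduction

A *turnstile stream* has $m$ positions, each empty or holding an update $(i,\pm1)$ with $i\in[n]$. It is *insertion-only* if all signs are positive. We write $x(s)\in\mathbb Z^n$ for the frequency vector after $s$ positions, and $x=x(m)$.

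Two streams are *neighbors* if they differ in one position. An algorithm is $(\varepsilon,\delta)$-differentially private (DP) if its output laws $P,P'$ on neighbors satisfy $P(\mathcal O)\le e^\varepsilon P'(\mathcal O)+\delta$ for every event $\mathcal O$. It is $\varepsilon$-DP if $\delta=0$. Streams are fixed in advance, and the algorithm's memory and random seeds are not published.

A norm $L$ on $\mathbb R^n$ is *symmetric* if it is invariant under permutations and sign changes. We always normalize $L(e_1)=1$. For $k\le n$, consider the ratio of the maximum of $L$ to its median on the Euclidean unit sphere of $\mathbb R^k\subseteq\mathbb R^n$. The largest of these ratios is the *maximum modulus of concentration*, $\operatorname{mmc}(L)$. It is polylogarithmic for $\ell_p$ with $1\le p\le2$ and for the $k$-support and box norms. It is $O(n^{1/2-1/p})$ for $\ell_p$ with $p>2$ [BBCKY17].

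Throughout, $n,m\ge2$, $M\ge1$, $\alpha,\beta\in(0,1/2]$ and $\varepsilon\in(0,1]$. We put $\Lambda=\log(nmM/(\alpha\beta))$, and $\tilde O$ hides powers of $\Lambda$.

### Previous results

**Without privacy.** Błasiok, Braverman, Chestnut, Krauthgamer and Yang [BBCKY17] gave one sketch of size $M^2\operatorname{poly}(\alpha^{-1}\log n)$ for all norms with $\operatorname{mmc}\le M$, and a lower bound of $\Omega(M^2)$. Their level-counting routine alone carries a factor $\alpha^{-7}$.

**One private release.** Braverman, Manning, Wu and Zhou [BMWZ23] gave an $(\varepsilon,\delta)$-DP algorithm for insertion-only streams that $(1+\alpha)$-approximates all these norms. It uses $M^2\operatorname{poly}(1/\alpha,1/\varepsilon,\log n,\log(1/\delta))$ bits and requires
$$\alpha,\varepsilon=\tilde\Omega\big((M^2/m)^{1/30}\big).$$
To my knowledge this is the best previous small-space result. The black-box transformations of [BGMZ23, Tět22] apply to one norm at a time, and their space grows with $1/\varepsilon$. With unrestricted space, Aryanfard, Henzinger, Saulpic and Sricharan [AHSS25] obtain polylogarithmic additive error from prefix sums of the sorted frequency vector.

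**Continual release.** For insertion-only streams and unrestricted space, [AHSS25] release all symmetric norms at all times with $\varepsilon$-DP, relative error $\alpha$ and additive error $\tilde O(\alpha^{-5}\varepsilon^{-2})$. Gogate, Tomashevsky and Zhou [GTZ26] obtain additive error $\tilde O(1/(\alpha\varepsilon))$ for a *single* monotone statistic. They run a non-private sketch at accuracy about $\varepsilon\alpha^2$, which for one of our norms gives space $\tilde O(M^2\alpha^{-4}\varepsilon^{-2})$ even with an optimal sketch.

### New results

**Theorem 1.** There is an $\varepsilon$-DP one-pass algorithm for turnstile streams with the following guarantee. With probability at least $1-\beta$, it uses $O(M^2\alpha^{-2}\Lambda^{18})$ bits and outputs a vector $\hat x$ such that
$$|L(\hat x)-L(x)|\le\alpha L(x)+O(\Lambda^5/\varepsilon)$$
simultaneously for all symmetric norms with $\operatorname{mmc}(L)\le M$.

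The algorithm maintains a linear sketch, with update time $\operatorname{poly}(\Lambda)$ and polynomial expected decoding time. The vector $\hat x$ is given as $O(\Lambda/\alpha)$ runs of equal entries. To my knowledge, the space bound is new even without privacy.

**Corollary 2.** On streams of $m$ insertions, the error can be made at most $\alpha L(x)$ whenever $\alpha\varepsilon\ge C\Lambda^6M/\sqrt m$, for an absolute constant $C$. In particular, the exponent $1/30$ of [BMWZ23] improves to $1/4$.

**Theorem 3.** For insertion-only streams, there is an algorithm that outputs a vector $\hat x(s)$ at every time $s$ and whose entire output sequence is $\varepsilon$-DP. With probability at least $1-\beta$, it uses $\tilde O(M^2/\alpha^3)$ bits and satisfies
$$|L(\hat x(s))-L(x(s))|\le\alpha L(x(s))+O\big(\Lambda^9/(\alpha\varepsilon)\big)$$
for all $s$ and all symmetric norms with $\operatorname{mmc}(L)\le M$.

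Every symmetric norm has $\operatorname{mmc}\le n$, because $\|\cdot\|_\infty\le L\le\|\cdot\|_1$. Taking $M=n$ therefore also improves the dependence on $\alpha$ and $\varepsilon$ in the unrestricted-space result of [AHSS25].

Theorem 1 and Corollary 2 are optimal up to logarithmic factors.

**Theorem 4.** Let $M\ge2$ and $\alpha\le1/8$. The norm $L_M=\max(\|\cdot\|_\infty,\|\cdot\|_2/M)$ has $\operatorname{mmc}\le M$. Consider algorithms that estimate it on insertion-only streams with success probability $2/3$.

1. If $m\ge(8E+1)M^2/\alpha^2$, then error $\alpha L_M(x)+E$ in one pass requires $\Omega(\min(n,M^2/\alpha^2))$ bits, even without privacy.
2. Under $(\varepsilon,\delta)$-DP with $\delta\le\varepsilon$ and $1/m\le\varepsilon\le1/12$, error $\alpha L_M(x)+E$ requires $E=\Omega(1/\varepsilon)$.
3. Under the same privacy condition, if $n\ge m\ge\max(8,M^2)$, then error $\alpha L_M(x)$ on all streams of $m$ insertions requires $\alpha\varepsilon=\Omega(M/\sqrt m)$.

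### Approach

By Ky Fan's dominance theorem, it suffices to estimate the top-$k$ sums
$$T_k(x)=\min_{\theta\ge0}\Big(k\theta+\sum_i(|x_i|-\theta)_+\Big).$$
This reduction is familiar from minimum-norm optimization [CS19]. We estimate the inner sum by telescoping over nested subsamples, as in the recursive sketches of [IW05, BO13] and in multilevel Monte Carlo [Gil08]. Each subsample only corrects the residual error of the previous one, which gives the $\alpha^{-2}$ dependence.

For privacy, we hash the coordinates into cells with independent sampling seeds and clip each cell's correction. Noise comparable to the sampling error then hides a cell's seed up to a constant likelihood ratio. A variant of amplification by subsampling (see [BBG18]) then charges only for the *expected* influence of an update, which is polylogarithmic. This removes $\varepsilon$ from the space bound.

## 2. Preliminaries

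### Conventions and parameters

If $\varepsilon<1/m$, the output $0$ is accurate enough, since $L(x)\le m$. So assume $\varepsilon\ge1/m$.

Call two streams *adjacent* if one is obtained from the other by emptying one position. Their frequency vectors then differ at each time by $0$ or $\pm e_i$, for one fixed $i$. Call two discrete distributions *$\xi$-close* if they agree pointwise within a factor $e^\xi$. We show that our output laws on adjacent streams are $2\varepsilon$-close. Neighbors are at most two adjacent steps apart, so running the algorithm with a power of two in $(\varepsilon/8,\varepsilon/4]$ gives $\varepsilon$-DP.

We use the following parameters.

- $\gamma$ is a power of two that is a sufficiently small constant multiple of $\alpha$.
- $F$ is a positive integer. It equals $1$ for Theorem 1 and is $O(\Lambda^4/\alpha)$ for Theorem 3.
- $q=2\lceil C_0\log(nmBF/(\gamma\beta))\rceil$, and $B$ is the least power of two with $B\ge C_1FM^2q^{14}/\alpha^2$.
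- $K=6q$, $D=\lfloor\log_4n\rfloor$, and $j_\ell=4^\ell B$ for $0\le\ell\le D$.

Here $C_0$ and then $C_1$ are chosen to be large constants. Since $q$ is logarithmic in $B$, such a $B$ exists and $q=O(\Lambda)$. We have $B\ge\max(2^{21},4F,q^4)$. Constants in error bounds stated in terms of $q$ do not depend on $C_1$ or on $\gamma/\alpha$.

"With high probability" (w.h.p.) means with failure probability $e^{-\Omega(q)}$. We use $\operatorname{poly}(nmBF/\gamma)$ such events, so they hold together with probability at least $1-\beta$.

Define a grid $\Theta$ by $\theta_0=0$ and $\theta_{r+1}=\max(\theta_r+1,\lfloor(1+\gamma)\theta_r\rfloor)$, ending at the first $\theta_G\ge\max(n,m)$. Then $G=O(\log(nm)/\gamma)$. For every integer $0\le y\le\max(n,m)$, each of the intervals $[y,(1+\gamma)y]$ and $[y/(1+\gamma),y]$ contains a grid point.

### Probability and privacy tools

We use two standard bounds for sums of $q$-wise independent variables.

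**(P1)** If the variables lie in $[0,1]$ and their sum has mean at most $\mu$, where $\mu\ge1$, then the sum is at most $K\mu$ w.h.p.

**(P2)** If the variables are centered and bounded in absolute value by numbers $a_i$, then their sum has absolute value $O(\sqrt q\,\|a\|_2)$ w.h.p.

Both follow from Markov's inequality for the $q$-th moment, which is the same as under full independence. That moment is at most $(\mu+q)^q$ in (P1) and $O(\sqrt q\|a\|_2)^q$ in (P2).

Let $\mathrm{DL}(b)$ be the discrete Laplace law on $\mathbb Z$, with mass proportional to $e^{-|z|/b}$. If two integer vectors are at $\ell_1$ distance $\Delta$, adding independent $\mathrm{DL}(b)$ noise to their entries gives $(\Delta/b)$-close laws. Also $\Pr(|Z|\ge y)\le2e^{-y/b}$, so $\mathbb Ee^{|Z|/(2b)}\le3$. Hence the absolute values of $O(q)$ independent copies sum to $O(qb)$ w.h.p.

For rational $b$, this law can be sampled exactly [CKS20]. Noise is the only data whose length is not bounded in advance. Each noise value has $O(q)$ bits w.h.p.

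The procedure *AboveThreshold* [DR14], with threshold $y$ and scale $b$, draws independent $Z_0,Z_1,\ldots\sim\mathrm{DL}(b)$. Given integer queries $Q_1,Q_2,\dots$, it *fires* at the first $s$ with $Q_s+Z_s-Z_0\ge y$, and then stops. If two query sequences differ by at most $\Delta$ everywhere, the laws of the firing time (possibly "never") are $(3\Delta/b)$-close. To see this, shift $Z_0$ by $\lfloor\Delta\rfloor$ and the noise at the firing time by $2\lfloor\Delta\rfloor$.

**Lemma 5.** Let $\omega$ be a random seed, and let $P_\omega,P'_\omega$ be distributions. Suppose that:

- the $P_\omega$ are pairwise $1$-close, and so are the $P'_\omega$;
- for each $\omega$, the laws $P_\omega$ and $P'_\omega$ are $\xi_\omega$-close, where $\xi_\omega\le1$.

Then $P=\mathbb EP_\omega$ and $P'=\mathbb EP'_\omega$ are $6\,\mathbb E\xi_\omega$-close.

*Proof.* The first condition gives $P_\omega\le eP$ pointwise. Hence
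$$P'-P\le\mathbb E\big[(e^{\xi_\omega}-1)P_\omega\big]\le2e\,(\mathbb E\xi_\omega)\,P .$$
The other direction is symmetric. ∎

### Reduction to top-$k$ sums

Let $x^*$ be $|x|$ sorted in nonincreasing order, so that $T_k(x)=x_1^*+\dots+x_k^*$. Let $x_{-a}$ be $x$ with its $a$ largest entries in absolute value set to zero, and let $\sigma(a)=\|x_{-a}\|_2/\sqrt a$. Write $\mathbf 1_a$ for the vector with $a$ leading ones. Define
$$z=\sum_{a=1,2,4,\ldots\le n}\sigma(a)\mathbf 1_a,\qquad w=\gamma x^*+q^5\sqrt{F/B}\;z+q^5\frac F\varepsilon\,e_1,\qquad \mathcal E_k=T_k(w).$$
The three summands of $w$ are nonnegative and nonincreasing, so $T_k$ is additive over them. Rounding $a$ down to a power of two gives
$$\sqrt a\,\|x_{-a}\|_2\le\sqrt2\,T_k(z)\qquad(1\le a\le k).\tag{1}$$

**Lemma 6.** Suppose $|T_k(\hat x)-T_k(x)|=O(\mathcal E_k)$ for all $k\in[n]$. Then every symmetric norm with $\operatorname{mmc}(L)\le M$ satisfies
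$$|L(\hat x)-L(x)|\le\alpha L(x)+O(q^5F/\varepsilon).$$

*Proof.* Ky Fan's theorem [Bha97, Ch. IV] says that if $T_k(u)\le T_k(v)$ for all $k$, then $L(u)\le L(v)$ for every symmetric norm. Apply it to the pairs $(\hat x,\,x^*+Cw)$ and $(x,\,\hat x^*+Cw)$, where $C$ is the constant in the hypothesis. This gives $|L(\hat x)-L(x)|\le CL(w)$.

To bound $L(w)$, put $\varphi(k)=L(\mathbf 1_k)$. We compare flat vectors with the median, as in [BBCKY17]. A uniform unit vector $u\in\mathbb R^k$ satisfies the spherical cap bound $\Pr(|u_1|\ge y)\le2e^{-ky^2/2}$. So $\|u\|_\infty\le\sqrt{2\ln(8n)/k}$ with probability at least $3/4$. The median of $L(u)$ is therefore at most $\sqrt{2\ln(8n)/k}\,\varphi(k)$.

For $a\le k$, the vector $\mathbf 1_a/\sqrt a$ is a unit vector of $\mathbb R^k$, so
$$\varphi(a)/\sqrt a\le M\sqrt{2\ln(8n)/k}\;\varphi(k).$$
Since $x_k^*\varphi(k)\le L(x)$, it follows that
$$\varphi(a)\,x_k^*\le M\sqrt{2\ln(8n)}\,\sqrt{a/k}\;L(x).\tag{2}$$
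Squaring and summing over $k>a$ gives $\varphi(a)\sigma(a)=O(M\log n)L(x)$. Thus $L(z)=O(Mq^2)L(x)$, and
$$L(w)\le\Big(\gamma+O\big(Mq^7\sqrt{F/B}\big)\Big)L(x)+q^5F/\varepsilon .$$
The choices of $\gamma$ and $B$ finish the proof. ∎

## 3. Choosing the scales privately

The algorithm runs two independent sketches in parallel. The first chooses an error scale $\tau_\ell$ for each level $0\le\ell\le D$. These scales are needed only to decode the second.

A *query time* is the end of the stream in Theorem 1, and every time step in Theorem 3. In Sections 3–6, $x$ is the frequency vector at the query time under consideration.

Put
$$\Phi(t)=\sum_i\min(x_i^2/t^2,1),\qquad \rho=12q(D+1)/\varepsilon .$$
The *candidates* at level $\ell$ are the $\lceil\log_2m\rceil+1$ smallest powers of two that are at least $\max(1,\rho/j_\ell)$. For each level $\ell$ and candidate $t$, maintain $q$ independent counters
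$$Y_r=\sum_i\chi_r(i)\pi_r(i)x_i .$$
Here $\chi_r$ is a pairwise independent family of Bernoulli$(1/j_\ell)$ variables, and $\pi_r$ is an independent family of 4-wise independent signs.

At each query time, give $Q=\sum_{r\le q}\min(|Y_r|,t)$ to an instance of AboveThreshold with threshold $qt/384$ and scale $3t$. The candidate is *rejected* once its instance fires. Let $t'_\ell$ be the least unrejected candidate, or the largest candidate if all are rejected. Set
$$t_0=t'_0,\qquad t_\ell=\min\big(t'_\ell,\max(1,t_{\ell-1}/2)\big),\qquad\tau_\ell=t_\ell-1 .$$
The $\tau_\ell$ are nonnegative integers, and always $\tau_\ell\le\tau_{\ell-1}/2$ for $\ell\ge1$.

**Lemma 7.** The laws of the full history of rejections on adjacent streams are $\varepsilon$-close. Moreover, with $a_\ell=2^{-21}j_\ell$, w.h.p. at every query time and every level,
$$\Phi(t_\ell)\le j_\ell,\qquad \tau_\ell\le2\sigma(a_\ell)+2\rho/j_\ell .\tag{3}$$

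*Proof. Privacy.* Suppose the streams differ at coordinate $i$. Switch from one stream to the other in one counter at a time. In one such step, fix the seeds of all other counters and let $\omega$ be the seed of this counter.

Changing $\omega$ changes each query by at most $t$, so it gives $1$-close laws. For fixed $\omega$, switching streams changes each query by at most $\chi_r(i)$. Lemma 5 applies with $\xi_\omega=\chi_r(i)/t$, so the step costs $6/(j_\ell t)$. The total cost is
$$\sum_\ell\sum_t\frac{6q}{j_\ell t}\le\frac{12q(D+1)}\rho=\varepsilon .$$

*Accuracy.* Let $\mu=\Phi(t)/j_\ell$ and $p=\mathbb E\min(|Y_r|/t,1)$. The probability of sampling any coordinate with $|x_i|\ge t$ is at most $\mu$. The other coordinates contribute second moment at most $\mu t^2$. Hence $p\le\mu+\sqrt\mu$.

Now suppose $\mu\ge1$. The variable $V=\sum_i\chi_r(i)\min(x_i^2/t^2,1)$ has mean $\mu$ and second moment at most $2\mu^2$. By the Paley–Zygmund inequality, $\Pr(V\ge1/2)\ge1/8$. Given such a sample, $\mathbb EY_r^2\ge t^2/2$ and $\mathbb EY_r^4\le3(\mathbb EY_r^2)^2$. A second application gives $|Y_r|\ge t/2$ with conditional probability at least $1/12$. Thus $p\ge1/192$.

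By Hoeffding's inequality and the noise tail bound, each noisy query divided by $qt$ is within $1/1000$ of $p$ w.h.p. So a candidate with $\mu\ge1$ has been rejected by the current time, and a candidate with $\mu\le2^{-20}$ has not. In Theorem 3, the second statement uses that $\Phi(t)$ is nondecreasing in time.

If $t\ge\sigma(a_\ell)$, then $\Phi(t)\le a_\ell+\|x_{-a_\ell}\|_2^2/t^2\le2^{-20}j_\ell$. Such a candidate exists because $\sigma(a_\ell)\le m$. Therefore $\Phi(t'_\ell)\le j_\ell$ and $t'_\ell\le\max(1,2\sigma(a_\ell),2\rho/j_\ell)$. The latter gives the second part of (3). The first part follows by induction on $\ell$, since $\Phi$ is nonincreasing and $\Phi(t/2)\le4\Phi(t)$. ∎

From now on we condition on the full history of rejections, which is independent of the second sketch. Privacy statements hold for every history. Accuracy statements assume (3).

## 4. The main sketch

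### Construction

Choose a $q$-wise independent hash function $h:[n]\to[B]$ that assigns coordinates to *cells*. Each cell $c$ has its own independent seed $\omega_c$. This seed specifies $D$ independent families $\zeta_{c,1},\dots,\zeta_{c,D}$, each consisting of $q$-wise independent Bernoulli$(1/4)$ variables indexed by $[n]$. Define
$$S_\ell=\{i:\zeta_{h(i),1}(i)=\dots=\zeta_{h(i),\ell}(i)=1\},\qquad S_{\ell,c}=S_\ell\cap h^{-1}(c),$$
with $S_0=[n]$. Let $\lambda(i)$ be the largest $\ell$ with $i\in S_\ell$. As $i$ varies, the events $i\in S_\ell$ are $q$-wise independent with probability $4^{-\ell}$. Likewise, the events $i\in S_{\ell,c}$ are $q$-wise independent with probability $1/j_\ell$.

For every $(\ell,c)$, maintain a CountSketch [CCF04] of $x$ restricted to $S_{\ell,c}$. It has $q+1$ independent rows, each with between $20K$ and $40K$ buckets. Each row stores signed bucket sums, using a pairwise independent hash function and pairwise independent signs. For $i\in S_\ell$, let $\tilde x_i^\ell$ be the median over the rows of the sign of $i$ times its bucket. Put
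$$u_i^\ell=(|\tilde x_i^\ell|-3\tau_\ell)_+ .$$

We summarize each pair $(\ell,c)$ by a function of $\theta\ge0$. Let $y_1\ge\dots\ge y_K$ be the $K$ largest values of $u^\ell$ on $S_{\ell,c}$, padded with zeros. For $\ell\ge1$, let $y_1^-\ge\dots\ge y_K^-$ be the $K$ largest values of $u^{\ell-1}$ on the *same* set $S_{\ell,c}$. Let $\bar y_r$ be the point of $[y_r^-,\,y_r^-+4\tau_{\ell-1}]$ nearest to $y_r$. With $f_\theta(y)=(y-\theta)_+$, define
$$g_{0,c}(\theta)=\sum_{r\le K}f_\theta(y_r),\qquad g_{\ell,c}(\theta)=\sum_{r\le K}\big(f_\theta(\bar y_r)-f_\theta(y_r^-)\big)\quad(\ell\ge1),$$
and put $g_\ell=\sum_cg_{\ell,c}$. These functions are integer-valued at integers. They vanish for $\theta\ge m$, since $y_r,y_r^-,\bar y_r\le m$.

The counters and seeds occupy $O(Bq^4)$ bits. The functions $g_\ell$ can be computed in the same space by scanning $[n]$ and keeping $2K$ values for each $(\ell,c)$.

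### Privacy

Let $\|\cdot\|_V$ denote the total variation of a function of $\theta\in[0,\infty)$. The function $\theta\mapsto f_\theta(y)-f_\theta(y')$ has variation $|y-y'|$ for $y,y'\ge0$. With the convention $\tau_{-1}=0$, put
$$b_\ell=64K(D+1)\Big(\tau_{\ell-1}+\frac{4^{-\ell}}\varepsilon\Big),\qquad \operatorname{dist}(g,g')=\max_{\text{query times}}\ \sum_{\ell=0}^D\frac{\|g_\ell-g'_\ell\|_V}{b_\ell}.$$

**Lemma 8.** Consider a mechanism that reads the main sketch only through $g=(g_0,\dots,g_D)$ at the query times. Suppose its output laws on any inputs $g,g'$ are $\operatorname{dist}(g,g')$-close. Then, averaged over the randomness of the main sketch, its output laws on adjacent streams are $\varepsilon$-close.

*Proof.* Suppose the streams differ at coordinate $i$. Fix all randomness of the sketch except the seed $\omega=\omega_c$ of the cell $c=h(i)$. The following bounds hold for every choice of randomness.

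By the definition of $\bar y_r$, we have $\|g_{\ell,c}\|_V\le4K\tau_{\ell-1}$ for $\ell\ge1$. So any change confined to cell $c$ changes such a $g_\ell$ by at most $8K\tau_{\ell-1}$. Changing $\omega$ is a change of this kind, and it leaves $g_0$ unchanged. It therefore moves $g$ by distance at most $1/8$. This is the first condition of Lemma 5.

Now fix $\omega$ and switch streams. Only the CountSketches of cell $c$ at levels $\ell\le\lambda(i)$ change, and each counter changes by at most $1$. Order statistics are $1$-Lipschitz in the maximum norm, and $\bar y_r$ is the median of $y_r^-$, $y_r$ and $y_r^-+4\tau_{\ell-1}$. So each of $y_r,y_r^-,\bar y_r$ changes by at most $1$. Hence $g_\ell$ changes by at most $2K$, and it does not change for $\ell>\lambda(i)+1$. The resulting distance $\xi_\omega$ satisfies
$$\xi_\omega\le\frac{\varepsilon}{32(D+1)}\sum_{\ell\le\lambda(i)+1}4^\ell\le\frac{\varepsilon\,4^{\lambda(i)}}{6(D+1)} .$$
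Also $\xi_\omega\le1$, by the bound $2K$ at level $0$ and the bound $8K\tau_{\ell-1}$ at the other levels. Since $\mathbb E4^{\lambda(i)}\le D+1$, Lemma 5 gives $\varepsilon$-closeness. Averaging over the fixed randomness preserves it. ∎

### Accuracy of the cells

**Lemma 9.** W.h.p., for all $\ell$ and $c$,
$$\sum_{i\in S_{\ell,c}}\min(x_i^2/t_\ell^2,1)\le K,\tag{4}$$
and for all $i\in S_\ell$,
$$(|x_i|-4\tau_\ell)_+\le u_i^\ell\le(|x_i|-2\tau_\ell)_+ .\tag{5}$$
On this event, with $u_i^{-1}=0$, we have $u_i^{\ell-1}\le u_i^\ell$ for all $i\in S_\ell$, and
$$g_\ell(\theta)=\sum_{i\in S_\ell}\big(f_\theta(u_i^\ell)-f_\theta(u_i^{\ell-1})\big).\tag{6}$$

*Proof.* By (3), the sum in (4) has mean at most $1$, so (P1) gives (4). The set $S_{\ell,c}$ then has at most $K$ coordinates with $|x_i|\ge t_\ell$. The squares of its other coordinates sum to at most $Kt_\ell^2$.

In one row, $i$ collides with another large coordinate with probability at most $1/20$. By Chebyshev's inequality, the small coordinates cause an error of at least $t_\ell$ with probability at most $1/20$. So the median has error less than $t_\ell$ w.h.p. This error is an integer, so it is at most $\tau_\ell$. This gives (5).

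For $\ell\ge1$ and $i\in S_\ell$, combining (5) with $\tau_\ell\le\tau_{\ell-1}/2$ gives
$$u_i^{\ell-1}\le u_i^\ell\le u_i^{\ell-1}+4\tau_{\ell-1}.$$
The same inequalities hold for the order statistics, so $\bar y_r=y_r$. Finally, $u_i^\ell>0$ implies $|x_i|\ge t_\ell$. So each $S_{\ell,c}$ has at most $K$ nonzero values, and keeping the largest $K$ loses nothing. This proves (6). ∎

## 5. Estimating the top-$k$ sums

For $k\in[n]$, let $d=d(k)$ be the largest integer $\ell\ge0$ with $4^\ell\le k/F$, or $0$ if there is none. Then $4^d\le k<4F\cdot4^d$. Define
$$A_k=\min_{\theta\in\Theta}\Big(k\theta+\sum_{\ell\le d}4^\ell g_\ell(\theta)\Big),\qquad N_k=\sum_{\ell\le d}4^\ell b_\ell .$$
Here $A_k$ is the estimate before noise is added, and $N_k$ measures the noise it will need.

**Lemma 10.** W.h.p., $|A_k-T_k(x)|=O(\mathcal E_k)$ for all $k$. Also $q^2FN_k=O(\mathcal E_k)$.

*Proof.* Fix $k$ and define
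$$\eta_\ell=4^\ell\tau_\ell\sqrt{\min(k4^{-\ell},B)}=\tau_\ell\sqrt{j_\ell\min(k,j_\ell)/B},\qquad\eta=\max_{\ell\le d}\eta_\ell .$$

*Step 1: bounding $\eta$.* Insert the bound on $\tau_\ell$ from (3), and put $a=\min(k,a_\ell)$. The term $2\sigma(a_\ell)$ contributes $O(\sqrt a\,\|x_{-a}\|_2/\sqrt B)$ to $\eta_\ell$. By (1), this is $O(T_k(z)/\sqrt B)$. The term $2\rho/j_\ell$ contributes at most $2\rho/\sqrt B=O(1/\varepsilon)$. Hence
$$\sqrt F\,\eta+F/\varepsilon=O(q^{-5}\mathcal E_k).\tag{7}$$

For $\ell<d$ we have $\min(k4^{-\ell},B)\ge F$, and so $F4^\ell\tau_\ell\le\sqrt F\eta$. Therefore
$$FN_k=O(q^2)\Big(\sum_{\ell<d}F4^{\ell}\tau_\ell+\frac{(d+1)F}\varepsilon\Big)=O(q^3)\Big(\sqrt F\eta+\frac F\varepsilon\Big).$$
With (7), this proves the second claim.

*Step 2: the estimator on the top $k$ coordinates.* Fix a set $I$ of $k$ coordinates of largest absolute value, and fix $\theta\in\Theta$. Define
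$$X_i=\sum_{\ell\le\min(d,\lambda(i))}4^\ell\big(f_\theta(u_i^\ell)-f_\theta(u_i^{\ell-1})\big).$$
On the event of Lemma 9, we have $\sum_{\ell\le d}4^\ell g_\ell(\theta)=\sum_iX_i$. On that event every $X_i$ is nonnegative, and $X_i=0$ whenever $|x_i|\le\theta$.

For $i\in S_\ell$, let $r_i^\ell=f_\theta(|x_i|)-f_\theta(u_i^\ell)$. Summation by parts gives
$$\sum_{i\in I}\big(f_\theta(|x_i|)-X_i\big)=\sum_{\ell<d}4^\ell\sum_{i\in I\cap S_\ell}r_i^\ell\big(1-4\cdot\mathbf 1[i\in S_{\ell+1}]\big)+4^d\sum_{i\in I\cap S_d}r_i^d .\tag{8}$$

By (P1), w.h.p. $|I\cap S_\ell|\le Kk4^{-\ell}$ for all $\ell\le d$. By (5),
$$0\le r_i^\ell\le\min(|x_i|,4\tau_\ell)\le4\tau_\ell\min(|x_i|/t_\ell,1).$$
The last inequality is trivial if $\tau_\ell=0$, and otherwise follows from $t_\ell\le2\tau_\ell$. Combining these bounds with (4) gives
$$\sum_{i\in I\cap S_\ell}(r_i^\ell)^2\le16K\tau_\ell^2\min(k4^{-\ell},B).\tag{9}$$

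Fix $\ell<d$, and condition only on $h$, the CountSketch hash functions, and the sampling families up to level $\ell$. These determine $S_\ell$ and all the $r_i^\ell$. The variables $1-4\cdot\mathbf 1[i\in S_{\ell+1}]$, for $i\in S_\ell$, are then centered and $q$-wise independent. By (P2), the $\ell$-th term of (8) is w.h.p. at most
$$O(\sqrt q)\,4^\ell\Big(\sum_{i\in I\cap S_\ell}(r_i^\ell)^2\Big)^{1/2}$$
in absolute value. When (9) also holds, this is $O(q\eta)$.

The last term of (8) lies between $0$ and $4Kk\tau_d$. Since $k4^{-d}<4F\le B$, we have $k\tau_d=\eta_d\sqrt{k4^{-d}}\le2\sqrt F\eta$. By (7), it follows that w.h.p., for all $\theta\in\Theta$,
$$\Big|\sum_{i\in I}X_i-\sum_{i\in I}f_\theta(|x_i|)\Big|=O(q^2\sqrt F\eta)=O(\mathcal E_k).\tag{10}$$

*Step 3: minimizing over $\theta$.* Note that
$$k\theta+\sum_{i\in I}f_\theta(|x_i|)=\sum_{i\in I}\max(\theta,|x_i|).$$
The right side is always at least $T_k(x)$, and $X_i\ge0$ outside $I$. So (10) gives $A_k\ge T_k(x)-O(\mathcal E_k)$.

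For the upper bound, choose a grid point $\theta\in[x_k^*,(1+\gamma)x_k^*]$. Then $X_i=0$ outside $I$, and the right side is at most $(1+\gamma)T_k(x)$. Since $\gamma T_k(x)\le\mathcal E_k$, we get $A_k\le T_k(x)+O(\mathcal E_k)$. ∎

## 6. Releasing a vector

A *release* consists of three steps. The first is the binary tree mechanism of [DNPR10, CSS11], applied along the $\theta$ axis.

1. For each $\ell$, list the increments $g_\ell(\theta_{r-1})-g_\ell(\theta_r)$ for $1\le r\le G$, padded with zeros to a length that is a power of two. Let $J=\lceil\log_2G\rceil+1$. Add independent $\mathrm{DL}(FJb_\ell)$ noise to the sum over each dyadic block. Since $g_\ell(\theta_G)=0$, each value $g_\ell(\theta_r)$ is a sum of at most $J$ block sums. Let $\hat g_\ell(\theta_r)$ be the corresponding noisy sum.
2. For each grid point $k\in[1,n]$, compute $\hat A_k$ by the formula for $A_k$, with $\hat g$ in place of $g$.
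3. Let $U$ be the least concave nondecreasing function on $[0,n]$ with $U(0)=0$ and $U(k)\ge\hat A_k$ at these grid points. Output $\hat x_k=U(k)-U(k-1)$ for $k\in[n]$.

The function $U$ is piecewise linear with breakpoints in the grid. So $\hat x$ is nonnegative and nonincreasing, has $O(G)$ runs, and satisfies $T_k(\hat x)=U(k)$.

**Lemma 11.** The laws of a release on inputs $g,g'$ are $(\operatorname{dist}(g,g')/F)$-close. W.h.p., $|T_k(\hat x)-T_k(x)|=O(\mathcal E_k)$ for all $k\in[n]$.

*Proof.* Each increment lies in $J$ blocks, so the block sums at level $\ell$ change by at most $J\|g_\ell-g_\ell'\|_V$ in $\ell_1$. Steps 2 and 3 are post-processing. This proves the first claim.

Since $J=O(q)$, w.h.p. $|\hat g_\ell-g_\ell|=O(q^2Fb_\ell)$ on the whole grid. Thus $|\hat A_k-A_k|=O(q^2FN_k)$. By Lemma 10, $|\hat A_k-T_k(x)|\le C\mathcal E_k$ at all grid points in $[1,n]$, for some constant $C$.

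The linear interpolation of $k\mapsto T_k(x)+C\mathcal E_k$ is concave, nondecreasing and zero at $0$, and it dominates the $\hat A_k$. So it dominates $U$. In the other direction, given $k\in[n]$, choose a grid point $k'\in[k/(1+\gamma),k]$. Then
$$U(k)\ge\hat A_{k'}\ge\frac{T_k(x)}{1+\gamma}-C\mathcal E_k\ge T_k(x)-(C+1)\mathcal E_k .\qquad∎$$

**Proof of Theorem 1.** Take $F=1$. At the end of the stream, choose the scales and make one release.

On adjacent streams, the laws of the rejection history are $\varepsilon$-close by Lemma 7. Given that history, the laws of the release are $\varepsilon$-close by Lemmas 8 and 11. This gives the required $2\varepsilon$-closeness. Accuracy follows from Lemmas 11 and 6. The space is $O(Bq^4)=O(M^2\alpha^{-2}\Lambda^{18})$. ∎

**Proof of Corollary 2.** Take $a=1$ in (2), square, and sum over all $k$. This gives $\|x\|_2=O(M\Lambda)L(x)$. A stream of $m$ insertions has $\|x\|_2\ge\sqrt m$, so $L(x)=\Omega(\sqrt m/(M\Lambda))$. Apply Theorem 1 with $\alpha/2$. Under the stated condition, its additive term is at most $\alpha L(x)/2$. ∎

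## 7. Continual release

We use AboveThreshold at geometrically spaced thresholds, as in [FHO21, GTZ26], to decide when to make a new release. Only $O(\log n)$ values of $k$ need to be watched, because under insertions the growth of $T_k$ is nondecreasing in $k$.

**Proof of Theorem 3.** An *epoch* is a maximal time interval on which all the scales $\tau_\ell$ are constant. Each change of epoch requires a rejection, so there are at most $H=1+(D+1)(\lceil\log_2m\rceil+1)$ epochs.

At the start of each epoch, discard the old monitors and start a new *monitor* for each $k\in\{1,4,\dots,4^D,n\}$ and each $\theta\in\Theta$. A monitor is an instance of AboveThreshold with threshold $\theta$ and scale $3FN_k$. It receives the query $A_k$ at each time of the epoch.

Make a release at the first time of each epoch and whenever a monitor fires. At all other times, repeat the last output. Set
$$F=3H(D+2)(G+1)=O(\Lambda^4/\alpha).$$
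There are at most $F/3$ monitors and at most $2F/3$ releases. The space is $O(Bq^4)=\tilde O(M^2/\alpha^3)$.

*Privacy.* Condition on the rejection history, which fixes the epochs. The functions $g_\ell$ vanish at $m$, so $\sup|g_\ell-g'_\ell|\le\|g_\ell-g'_\ell\|_V$. Replacing $g$ by $g'$ therefore changes $A_k$ by at most $N_k\operatorname{dist}(g,g')$ at each time. So each monitor has $(\operatorname{dist}(g,g')/F)$-close laws.

Given all the firing times, the release times are fixed, and Lemma 11 gives the same bound for each release. By composition, the whole output has $\operatorname{dist}(g,g')$-close laws. Lemmas 7 and 8 now give $2\varepsilon$-closeness on adjacent streams.

*Accuracy.* For the analysis, draw the release noise for every time in advance. By a union bound, Lemmas 10 and 11 hold at all times, and all monitor noise is $O(qFN_k)$. Write $\mathcal E_k(s)$ for $\mathcal E_k$ evaluated at $x(s)$. In an insertion-only stream the sorted vector $x^*(s)$ increases coordinatewise, so $\mathcal E_k(s)$ is nondecreasing in $s$.

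Fix a time $s$, and let $s'\le s$ be the time of the last release. It lies in the same epoch as $s$. We claim that
$$0\le T_k(x(s))-T_k(x(s'))=O(\mathcal E_k(s))\quad\text{for all }k\in[n].\tag{11}$$

First let $k$ be monitored, and write $\mathcal E=\mathcal E_k(s)$. Note that $\mathcal E\ge1+\gamma T_k(x(s))$. Up to time $s$, every noisy query of a monitor for $k$ is within $C\mathcal E$ of the current value of $T_k$, for some constant $C$. Put
$$y=\lfloor T_k(x(s'))+C\mathcal E\rfloor+1 .$$
If $y>m$, then (11) holds because $T_k(x(s))\le m$. Otherwise choose a grid point $\theta\in[y,(1+\gamma)y]$. The monitor $(k,\theta)$ has not fired by time $s'$, since its noisy queries were all below $y$. It has not fired in $(s',s]$ either, since there was no release. Hence
$$T_k(x(s))\le\theta+C\mathcal E\le T_k(x(s'))+O(\mathcal E).$$

For general $k$, choose a monitored $k^+\in[k,4k]$. Since $x^*(s)\ge x^*(s')$ coordinatewise, the difference in (11) is nondecreasing in $k$. Also $\mathcal E_{k^+}(s)\le4\mathcal E_k(s)$. This proves (11).

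Combining (11) with Lemma 11 at time $s'$ gives $|T_k(\hat x(s))-T_k(x(s))|=O(\mathcal E_k(s))$ for all $k$. Lemma 6 now gives the theorem, with additive error $O(q^5F/\varepsilon)=O(\Lambda^9/(\alpha\varepsilon))$. ∎

## 8. Lower bounds

**Proof of Theorem 4.** On the Euclidean unit sphere we have $1/M\le L_M\le1$, so $\operatorname{mmc}(L_M)\le M$.

*Part 1.* In the Index problem, Alice holds $v\in\{0,1\}^N$ and sends one message to Bob, who holds $i$ and must output $v_i$. Success probability $2/3$ requires $\Omega(N)$ bits, even with public randomness [KNR99].

Put $A=\lfloor1/(8\alpha)\rfloor$, $N=\min(n,\lfloor M^2A^2/2\rfloor)$ and $p=\lfloor8E\rfloor+1$. Alice inserts the vector $pv$ and sends the algorithm's state. Bob inserts $pAe_i$. The total length is at most $p(N+A)\le m$. We have
$$\|x\|_2^2\le p^2\big((A+v_i)^2+N\big)\le M^2p^2(A+v_i)^2,$$
so $L_M(x)=p(A+v_i)$. The allowed error is at most $\alpha p(A+1)+E\le p/4+p/8<p/2$. So Bob recovers $v_i$.

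For the other two parts, note that the output laws on streams differing in $r$ positions have total variation distance at most $r(\varepsilon+\delta)\le2r\varepsilon$. If the two streams have disjoint sets of acceptable answers, this distance is at least $1/3$, and so
$$r\ge1/(6\varepsilon).\tag{12}$$

*Part 2.* Compare $x=0$ with $x=re_1$, where $r=\lfloor1/(7\varepsilon)\rfloor$. By (12), their acceptable intervals intersect. Hence $2E\ge(1-\alpha)r$.

*Part 3.* Put $A=\lceil2\sqrt m/M\rceil$ and $r=\lceil4\alpha A\rceil$. Then $A\le3\sqrt m/M$ and $A+r\le2A\le m$.

Take a stream with $A$ copies of item $1$ and $m-A$ distinct other items. Form a second stream by changing $r$ of those other items to item $1$. Since $m\le M^2A^2/4$, the values of $L_M$ on the two streams are $A$ and $A+r$. Their acceptable intervals are disjoint because $(1-\alpha)(1+4\alpha)>1+\alpha$.

By (12), $r\ge1/(6\varepsilon)\ge2$. So $4\alpha A\ge r/2\ge1/(12\varepsilon)$, which gives $\alpha\varepsilon\ge M/(144\sqrt m)$. ∎

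**What remains open.** The logarithmic exponents have not been optimized. For continual release, both the space and the additive error are a factor $\tilde O(1/\alpha)$ above the lower bounds of Theorem 4, and deletions are not covered.
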